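# Delooping by pullback pasting: a short proof of the classification of homogeneous functors in model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedermann and Röndigs lifted Goodwillie's classification of homogeneous functors to a square of Quillen equivalences. We give a shorter proof that assumes no result from functor calculus. The main step is a recursion, verified by pasting two pullback squares, that makes $P_nF\to P_{n-1}F$ a principal fibration. Its base inverts every map that the $n$-th cross effect inverts. This one construction gives the homogeneous model structure, its stability, and the conservativity of the cross effect. The classification then reduces to a computation on free symmetric functors.

## 1. Introduction

### The theorem

Let $\mathcal S$ be the category of pointed simplicial sets. Functors are $\mathcal S$-enriched unless called *ordinary*. Put $[n]=\{1,\dots,n\}$. For a finite set $U$, let $K\star U=K\wedge(S^0\star U)$ be the union of $|U|$ cones on $K$ along $K$. We use the hypotheses of [BR].

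- **(H1)** $\mathcal C$ is a small full subcategory of an $\mathcal S$-model category $\mathcal B$. Its objects $K$ are cofibrant, and $\mathcal B(K,-)$ preserves filtered colimits. It is closed under finite wedges, $-\star U$ and $\Sigma=-\wedge S^1$ (for the last, see [BR, §5.3]).
- **(H2)** There is a functor $\mathrm{Fib}\colon\mathcal B\to\mathcal B$ with fibrant values that preserves filtered colimits, and a natural acyclic cofibration $K\to\mathrm{Fib}\,K$. For $K\in\mathcal C$, the object $\mathrm{Fib}\,K$ is a filtered colimit of objects of $\mathcal C$.
- **(H3)** $\mathcal D$ is a right proper, cofibrantly generated $\mathcal S$-model category. Its filtered colimits preserve weak equivalences, pullbacks, and fibrations with fibrant codomain.

As is implicit in the small object arguments of [BR], the sources and targets of the generating maps of $\mathcal D$, and their finite tensors, are taken to be small relative to the cofibrations.

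Fix $n\ge1$. The category $\mathcal C^{\wedge n}$ has $n$-tuples as objects and smash products as mapping spaces. A *symmetric functor* is a functor on $\mathcal C^{\wedge n}$ with coherent isomorphisms permuting the variables. For $F\in\mathcal F=\mathrm{Fun}(\mathcal C,\mathcal D)$, the *cross cube* at $(K_1,\dots,K_n)$ is
$$S\longmapsto F\Big(\bigvee_{i\notin S}K_i\Big),\qquad S\subseteq[n].$$
Its strict total fibre is $\mathrm{cr}\,F(K_1,\dots,K_n)$, and its homotopy total fibre is $\mathrm{hocr}\,F(K_1,\dots,K_n)$. The remaining terms are recalled in §§2–4.

**Theorem.** *Assume (H1)–(H3).*

1. *The cross effect model structure on $\mathcal F$ has a tower of left Bousfield localizations $\mathcal F_{\rm hf}\to\cdots\to\mathcal F_m\to\mathcal F_{m-1}\to\cdots\to\mathcal F_0$, and so does the projective structure. Fibrant replacement in $\mathcal F_m$ is the $m$-excisive approximation $P_m$. The projective structure on symmetric functors has a localization $\mathcal M$ whose local objects are the multilinear functors.*
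2. *There is a model structure $\mathcal H$ on $\mathcal F$ whose weak equivalences are the $D_n$-equivalences. Its fibrations are those of $\mathcal F_n$, and its cofibrations are the acyclic cofibrations of $\mathcal F_{n-1}$. Both $\mathcal H$ and $\mathcal M$ are stable.*
3. *There is a commutative square of left Quillen equivalences*
$$\begin{array}{ccc}\mathcal M(\mathcal D)&\xrightarrow{\ L\ }&\mathcal H(\mathcal D)\\ \downarrow&&\downarrow\\ \mathcal M(\mathrm{Sp}\,\mathcal D)&\xrightarrow{\ L\ }&\mathcal H(\mathrm{Sp}\,\mathcal D).\end{array}$$
*Here $LM(K)=M(K,\dots,K)_{\Sigma_n}$ is left adjoint to $\mathrm{cr}$, and the vertical functors are left adjoint to $\mathrm{Ev}_0$.*
4. *If $\mathcal C\subset\mathcal S$ consists of the finite pointed simplicial sets, then evaluation at $(S^0,\dots,S^0)$ is a right Quillen equivalence $\mathcal M(\mathrm{Sp}\,\mathcal D)\to(\mathrm{Sp}\,\mathcal D)^{\Sigma_n}$.*

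*The structures in 1 and 2 are simplicial, right proper and cofibrantly generated. Those in 1 are left proper if $\mathcal D$ is.*

This is the main theorem of [BR] (see §§5.4 and 6.3 there). That paper also assumes that $\mathcal D$ has generating cofibrations with cofibrant domains. We do not need this. When it holds, $\mathcal H$ is their $n$-homogeneous model structure, as we check in §4.

### Previous proofs

The classification is due to Goodwillie [G]. Its hardest step is the delooping of homogeneous functors. He proves this by decomposing powers of a punctured cube and showing that the resulting base is homogeneous [G, §2]. Kuhn [K], Pereira [P] and Lurie [L, §6.1] extend this method to other categories.

The proof in [BR] imports this construction and several further results from [G]. Barnes and Eldred [BE] streamline the derivative for topological spaces, but take stability from [BR]. Rezk [R] simplified the construction of $P_n$.

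Anel, Biedermann, Finster and Joyal give a different proof of delooping, for functors into a topos, through a generalized Blakers–Massey theorem [ABFJ1, §3.5]. They develop this viewpoint further in [ABFJ2, ABFJ3].

### What is new

We use Rezk's argument (Lemma 2.2), elementary facts about cubes due to Goodwillie (Lemma 3.1), and the first stage of Goodwillie's delooping (Lemma 3.2(a); compare [K, §5.2]). All are proved below. To my knowledge, three steps are new.

- **Delooping is an induction with one pullback pasting per step** (Proposition 3.3). The same induction shows that the cross effect detects $D_n$-equivalences, for unstable targets too.
- **The structure $\mathcal H$ is assembled from factorizations that $\mathcal F_n$ and $\mathcal F_{n-1}$ already provide.** This removes the extra hypothesis and gives cofibrant generation.
- **The unstable cross effect is shown directly to be a Quillen equivalence**, by checking the unit on free objects.

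As a result, the following ingredients of [BR] disappear:

- the decomposition of powers of punctured cubes, and the homogeneity of the delooping;
- the vanishing criterion for stable targets [G, Prop. 3.4];
- the results on diagonals of reduced functors and on multilinearized cross effects [G, Lemma 3.2, Thm. 6.1];
- the assembly of iterated deloopings into a spectrum-valued functor;
- the computation of cross effects of homotopy orbits;
- the existence theorem for right Bousfield localizations.

## 2. Preliminaries

An *equivalence* of functors is an objectwise weak equivalence. *Cartesian* means objectwise homotopy cartesian, and *cocartesian* is also meant homotopically. We regard a square as a map of arrows $f\to g$. If it is cartesian, $f$ is a *base change* of $g$. The *pasting law* says that if $g\to g'$ is cartesian, then $f\to g$ is cartesian exactly when $f\to g'$ is.

A cube is *degenerate* if all its edges in some direction are equivalences. Degenerate cubes are cartesian.

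Homotopy limits are formed with the usual path-space models, on objectwise fibrant diagrams. By (H3), filtered colimits preserve fibrant objects. They also preserve cartesian squares, as one sees by replacing the squares functorially by pullbacks of fibrations between fibrant objects. So they commute with finite homotopy limits up to equivalence.

Besides basic facts about homotopy limits and stable model categories, we use four general results.

- **(M1)** A cofibration is acyclic if it lifts against all fibrations between fibrant objects. So a right adjoint that preserves these and the acyclic fibrations is right Quillen [JT, 7.14–7.15].
- **(M2)** In a right proper model category, let $\eta\colon\mathrm{id}\to Q$ be natural. Suppose $Q$ preserves weak equivalences and homotopy pullbacks, and $\eta Q$ and $Q\eta$ are weak equivalences. Then the $Q$-equivalences define a right proper left Bousfield localization. Its fibrations are the fibrations $p$ for which $p\to Qp$ is cartesian [B, 9.3, 9.5; see also S].
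- **(M3)** Let $W$ be closed under retracts and two-out-of-three. Sets $I,J$ admitting the small object argument generate a model structure with weak equivalences $W$ if $J\text{-cell}\subseteq W$ and $I\text{-inj}=J\text{-inj}\cap W$ [H, 2.1.19].
- **(M4)** A Quillen adjunction is a Quillen equivalence if the derived unit is a weak equivalence on cofibrant objects and the right adjoint reflects weak equivalences between fibrant objects. Quillen equivalences satisfy two-out-of-three [H, 1.3.15–1.3.16].

In (M2), call $X$ *local* if $\eta_X$ is a weak equivalence. By pasting, the new fibrations are the old fibrations that are base changes of maps between local objects.

### Invariant functors

Everything in this subsection applies equally in $n$ variables.

Let $\bar{\mathcal C}\subset\mathcal B$ consist of the cofibrant filtered colimits of objects of $\mathcal C$. By (H1), an ordinary functor $F$ on $\mathcal C$ extends to $\bar{\mathcal C}$ by $\bar F(\operatorname{colim}A_i)=\operatorname{colim}F(A_i)$. Call $F$ *invariant* if $\bar F$ preserves weak equivalences. Invariance is preserved by equivalences, finite homotopy limits and filtered colimits. It is also preserved by precomposition with wedges, diagonals, $\Sigma$ and $-\star U$.

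For enriched $F$, the functor $\bar F$ is the restriction of the enriched left Kan extension to $\mathcal B$, since the latter preserves filtered colimits. We denote this extension by $\bar F$ too. Following [BR], put $hF=\bar F\circ\mathrm{Fib}|_{\mathcal C}$.

**Lemma 2.1.** *The functor $h$ satisfies (M2), and its local objects are the invariant functors.*

*Proof.* Each $hF(K)$ is a filtered colimit of values of $F$, so $h$ preserves equivalences and cartesian squares.

Weak equivalences between bifibrant objects are simplicial homotopy equivalences, and $\bar F$ preserves those. Hence $\bar F\circ\mathrm{Fib}$ preserves weak equivalences between all cofibrant objects of $\mathcal B$. It agrees with $\overline{hF}$ on $\bar{\mathcal C}$, so $hF$ is invariant. For the same reason, $h\eta_F=\bar F(\mathrm{Fib}\to\mathrm{Fib}\,\mathrm{Fib})$ is an equivalence. Finally, if $F$ is invariant, then $F(K)\to\bar F(\mathrm{Fib}\,K)$ is a weak equivalence. ∎

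Invariant functors are homotopy functors. The converse holds if $\mathrm{Fib}\,K=\operatorname{colim}A_i$ with each $K\to A_i$ a weak equivalence, but we do not need it.

### Excisive approximation

A functor is *$m$-excisive* if it is invariant and sends strongly cocartesian $(m+1)$-cubes to cartesian cubes. It is then $(m+1)$-excisive, since a map between cartesian cubes is a cartesian cube. A functor of $n$ variables is *multilinear* if it is invariant, 1-excisive in each variable, and contractible when some variable is $*$.

For objectwise fibrant $F$, define
$$t\colon F\to T_mF,\qquad T_mF(K)=\operatorname*{holim}_{\emptyset\ne U\subseteq[m+1]}F(K\star U).$$
Let $T_m^\infty F$ be the colimit of $F\to T_mF\to T_m^2F\to\cdots$. Put $P_m=T_m^\infty rh$, where $r$ is a functorial objectwise fibrant replacement.

In $n$ variables, define $P_{\rm ml}$ in the same way, using $T_1$ in every variable at once. This respects symmetric structures. Since $T_1F\simeq\Omega F\Sigma$, it is the multilinearization of [BR].

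All these constructions commute with filtered colimits up to equivalence. They also make sense for ordinary functors, and preserve equivalences of ordinary functors.

**Lemma 2.2** (Goodwillie, Rezk). *The functors $P_m$ and $P_{\rm ml}$ satisfy (M2). Their local objects are the $m$-excisive and the multilinear functors, respectively.*

*Proof.* They preserve equivalences and cartesian squares. For the other claims, Lemma 2.1 lets us assume that $F$ is invariant and objectwise fibrant. If $F$ is $m$-excisive, then $t$ is an equivalence, and hence so is $F\to T_m^\infty F$.

Next we show that $T_m^\infty F$ is always $m$-excisive. Let $G$ be an ordinary, fibrant-valued homotopy functor on the cofibrant objects of $\mathcal B$, and let $\mathcal X$ be a strongly cocartesian $(m+1)$-cube. Form $\mathcal X_U(S)$ by gluing the mapping cylinders of $\mathcal X(S)\to\mathcal X(S\cup\{u\})$, for $u\in U$, along $\mathcal X(S)$. There are natural maps
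$$\mathcal X(S\cup U)\xleftarrow{\ \simeq\ }\mathcal X_U(S)\longrightarrow\mathcal X(S)\star U .$$
Thus $t$ factors as
$$G\mathcal X\longrightarrow\operatorname*{holim}_{U\neq\emptyset}G\mathcal X_U\longrightarrow(T_mG)\mathcal X.\tag{1}$$
For $U\ne\emptyset$ the cube $G\mathcal X_U$ is degenerate, so the middle cube is cartesian. Applying this to every $T_m^kG$ exhibits $(T_m^\infty G)\mathcal X$ as a sequential colimit of cartesian cubes. Now take for $G$ an objectwise fibrant replacement of $\bar F\circ\mathrm{Fib}$. It is equivalent to $F$ on $\mathcal C$.

Finally, the symmetry $(K\star U)\star V\cong(K\star V)\star U$ shows that $T_m^\infty$ commutes with precomposition by $-\star U$, naturally in $U$. It also commutes with finite homotopy limits. This identifies $T_m^\infty(t_F)$ with $t_{T_m^\infty F}$, which is an equivalence. Passing to the colimit, $T_m^\infty$ inverts $F\to T_m^\infty F$.

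The same proof works for $P_{\rm ml}$, because its map $t$ factors through the map $t$ for any one variable. ∎

## 3. Cross effects and delooping

In this section all functors are objectwise fibrant. Write $N\Delta(K)=N(K,\dots,K)$. For $\alpha\colon[n]\to[n]$, write $N^\alpha(K_1,\dots,K_n)=N(K_{\alpha1},\dots,K_{\alpha n})$.

**Lemma 3.1** (Goodwillie).

(a) *If $F$ is $(n-1)$-excisive, then $\mathrm{hocr}\,F\simeq*$. If $F$ is $n$-excisive, then $\mathrm{hocr}\,F$ is multilinear.*

(b) *If $N$ is multilinear, then $N\Delta$ is $n$-excisive. The projections $\bigvee K_i\to K_j$ induce an equivalence $\mathrm{hocr}(N\Delta)\to\prod_{\sigma\in\Sigma_n}N^\sigma$.*

*Proof.* (a) The cube $S\mapsto\bigvee_{i\notin S}K_i$ is strongly cocartesian, which gives the first claim.

For the second, $\mathrm{hocr}\,F$ is invariant, and the cross cube is degenerate if some $K_i=*$. Wedging a cocartesian square with the maps $K_i\to*$, for $i\ge2$, gives a strongly cocartesian $(n+1)$-cube. Hence
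$$G(K)=\operatorname*{tfib}_{S\subseteq\{2,\dots,n\}}F\Big(K\vee\bigvee_{2\le i\notin S}K_i\Big)$$
is 1-excisive. So is $\mathrm{hocr}\,F(K,K_2,\dots,K_n)=\operatorname{hofib}(G(K)\to G(*))$.

(b) Let $\mathcal X$ be a strongly cocartesian $(n+1)$-cube. Let $J$ be the poset of subsets of $[n+1]$ that omit at most one element. In each variable, $N$ takes $\mathcal X$ to a cube with cartesian 2-faces, that is, to a homotopy right Kan extension from $J$. Treating the variables in turn gives
$$N\Delta(\mathcal X(S))\simeq\operatorname*{holim}_{(S_i)\in J^n,\ S\subseteq\bigcap S_i}N(\mathcal X(S_1),\dots,\mathcal X(S_n)).$$
So $N\Delta\mathcal X$ is a homotopy right Kan extension along $(S_i)\mapsto\bigcap S_i$. This intersection is never empty. Thus $N\Delta\mathcal X$ is Kan extended from the nonempty subsets, which means that it is cartesian.

Since $N$ takes wedges to products, the cross cube of $N\Delta$ is equivalent to $S\mapsto\prod_{\alpha\colon[n]\to[n]\setminus S}N^\alpha$. This is a product of cubes, one for each $\alpha\colon[n]\to[n]$. If $\alpha$ misses $i$, its cube is degenerate in direction $i$. If $\alpha$ is bijective, its cube is $N^\alpha$ at $\emptyset$ and $*$ elsewhere. ∎

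Let $\mathcal E\subset\mathcal F$ be the category of objectwise fibrant $n$-excisive functors. Call $f$ a *hocr-equivalence* if $\mathrm{hocr}\,f$ is an equivalence. Put $T=T_{n-1}$ and
$$RF(K)=\operatorname*{holim}_{\emptyset\ne U\subseteq[n]}F\Big(\bigvee_U\Sigma K\Big).$$
Both $T$ and $R$ preserve $\mathcal E$, because smashing with a simplicial set preserves strongly cocartesian cubes. The collapse $K\star U\to(K\star U)/K=\bigvee_U\Sigma K$ induces $\rho\colon T\to R$, and $\rho t=0$.

**Lemma 3.2.**

(a) *For $F\in\mathcal E$, the sequence $F\xrightarrow{t}TF\xrightarrow{\rho}RF$ is a homotopy fibre sequence.*

(b) *$T$ preserves hocr-equivalences, and $R$ sends them to equivalences.*

*Proof.* (a) The map of $n$-cubes $K\star U\to(K\star U)/K$ is the strongly cocartesian $(n+1)$-cube generated by $n$ cone inclusions and $K\to*$. So $F$ makes it cartesian. As $F(*)=*$, this is the claim.

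(b) Joins distribute over wedges, so
$$\mathrm{hocr}\,TF(K_1,\dots,K_n)\cong\operatorname*{holim}_{U\ne\emptyset}\mathrm{hocr}\,F(K_1\star U,\dots,K_n\star U).$$
This proves the claim for $T$. For $R$, consider the $n$-cube
$$Z(S)=\operatorname*{holim}_{U\neq\emptyset}F\Big(\bigvee_{U\setminus S}\Sigma K\Big).$$
If $S\ne\emptyset$, the cube $U\mapsto F(\bigvee_{U\setminus S}\Sigma K)$ is degenerate, so $Z(S)\simeq F(*)=*$. Therefore, naturally in $F$,
$$RF(K)=Z(\emptyset)\simeq\operatorname{tfib}Z\cong\operatorname*{holim}_{U\ne\emptyset}\mathrm{hocr}\,F(A^U_1,\dots,A^U_n),$$
where $A_i^U$ is $\Sigma K$ for $i\in U$ and $*$ otherwise. ∎

**Proposition 3.3 (Delooping).** *There is a functor $B\colon\mathcal E\to\mathcal E$ with a natural homotopy fibre sequence*
$$F\longrightarrow T^\infty F\longrightarrow BF.$$
*It sends hocr-equivalences to equivalences, and $B\Omega\simeq\Omega B$.*

*Proof.* We construct natural maps $u_k\colon T^kF\to B_kF$ in $\mathcal E$, starting with $B_0F=*$. Write $u_k$ as $u\colon X\to Y$, and set
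$$B_{k+1}F=TY\times^h_{RY}RX .$$
Since $\rho t=0$, there is a commutative diagram
$$\begin{array}{ccccc}
X&\xrightarrow{\ u\ }&Y&\longrightarrow&*\\
{\scriptstyle t}\big\downarrow&&\big\downarrow{\scriptstyle(t,0)}&&\big\downarrow\\
TX&\xrightarrow{(Tu,\rho)}&TY\times^h_{RY}RX&\longrightarrow&RX .
\end{array}$$
Put $u_{k+1}=(Tu,\rho)$. The outer rectangle is cartesian by Lemma 3.2(a) for $X$. The projection to $RX$ is a fibration with fibre $\operatorname{hofib}(TY\to RY)$, so the right square is cartesian by Lemma 3.2(a) for $Y$. By pasting, the left square $u_k\to u_{k+1}$ is cartesian.

Let $BF=\operatorname{colim}B_kF$. Then $u_0\to\operatorname{colim}u_k$ is cartesian. This is the required fibre sequence.

Let $f$ be a hocr-equivalence. Then $RT^kf$ is an equivalence by Lemma 3.2(b). The map $B_{k+1}f$ is the homotopy pullback of $TB_kf$ and $RT^kf$ over $RB_kf$. By induction every $B_kf$ is an equivalence, and so is $Bf$.

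Finally, $B$ is built from precomposition, finite homotopy limits and a sequential colimit. Each of these commutes with $\Omega$. ∎

**Corollary 3.4.** *For $f\colon F\to G$ in $\mathcal E$, the following are equivalent:*

(i) *$f$ is a hocr-equivalence;*

(ii) *$f\to T^\infty f$ is cartesian;*

(iii) *$f$ induces an equivalence on $\operatorname{hofib}(\mathrm{id}\to T^\infty)$.*

*Proof.* Assume (i). Then $BF\simeq BG$, so $F\to T^\infty F$ and $G\to T^\infty G$ are compatible base changes of $*\to BG$. Pasting gives (ii). Clearly (ii) implies (iii).

By Lemmas 2.2 and 3.1(a), $\mathrm{hocr}\,T^\infty F\simeq*$. So $\operatorname{hofib}(F\to T^\infty F)\to F$ is a hocr-equivalence, and likewise for $G$. Hence (iii) implies (i). ∎

**Corollary 3.5.** *The functor $\Omega$ is a self-equivalence of the localization of $\mathcal E$ at the hocr-equivalences.*

*Proof.* Both $\Omega$ and $B$ descend to this localization. Since $\mathrm{hocr}\,T^\infty F\simeq*$, both maps in
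$$\Omega BF\longrightarrow\operatorname{hofib}(T^\infty F\to BF)\longleftarrow F$$
are hocr-equivalences. Thus $B\Omega\cong\Omega B\cong\mathrm{id}$ there. ∎

We take $D_nF=\operatorname{hofib}(P_nF\to T^\infty P_nF)$ as our model of the layer $\operatorname{hofib}(P_nF\to P_{n-1}F)$.

## 4. The model structures

### The cross effect structure

Write $y^K$ for the functor represented by $K$. For an $\mathcal S$-valued functor $V$, let $\hom(V,-)$ be right adjoint to $D\mapsto V\wedge D$. Thus $\hom(y^K,F)=F(K)$.

For each nonempty finite tuple of objects of $\mathcal C$, let $\phi$ be the inclusion of the fat wedge
$$\operatorname*{colim}_{S\ne\emptyset}\prod_{i\notin S}y^{K_i}\longrightarrow\prod_iy^{K_i}=y^{\vee K_i}.$$
As in [BR], let $I$ consist of the pushout products of these maps with the generating cofibrations of $\mathcal D$. Define $J$ likewise from the generating acyclic cofibrations.

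By adjunction, a map is $J$-injective exactly when it induces Reedy fibrations on cross cubes of all dimensions. It is $I$-injective exactly when it induces acyclic Reedy fibrations. Each $\phi$ is objectwise injective, so relative $I$-cell complexes are objectwise cofibrations, and relative $J$-cell complexes are objectwise acyclic cofibrations. Now (M3) gives the *cross effect model structure*.

It is simplicial, as one checks on generators. It is as proper as $\mathcal D$, since its fibrations and cofibrations are objectwise ones. Using only the maps $*\to y^K$ gives the projective structure, for any small source category.

The Reedy description shows that $\mathrm{cr}$ sends fibrations and acyclic fibrations to objectwise ones. It also shows that $\mathrm{cr}\,F\to\mathrm{hocr}\,F$ is an equivalence for fibrant $F$.

### The left localizations

Apply (M2) to $h$, $P_m$ and $P_{\rm ml}$. This gives $\mathcal F_{\rm hf}$, $\mathcal F_m$ and $\mathcal M$, and also the analogue $\mathcal M'$ of $\mathcal M$ for non-symmetric functors on $\mathcal C^{\wedge n}$.

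Their fibrant objects are closed under finite cotensors and homotopy pullbacks, so they are simplicial by (M1). Left properness passes to any left Bousfield localization. The classes of local objects are nested, which gives the tower. This proves part 1. From now on we use the cross effect version of $\mathcal F_m$.

### The homogeneous structure

Let $\mathsf A_m$ and $\mathsf F_m$ be the acyclic cofibrations and the fibrations of $\mathcal F_m$. Thus $\mathsf F_{n-1}\subseteq\mathsf F_n$ and $\mathsf A_n\subseteq\mathsf A_{n-1}$. Let $W$ be the class of maps inverted by $\mathrm{hocr}\,P_n$. By Corollary 3.4, these are the $D_n$-equivalences.

**Proposition 4.1.** $\mathsf F_n\cap W=\mathsf F_{n-1}$ *and* $\mathsf A_{n-1}\cap W=\mathsf A_n$.

*Proof.* A map $p\in\mathsf F_{n-1}$ is a base change of a map between $(n-1)$-excisive functors. So $\mathrm{hocr}\,P_np$ is a base change of a map between contractible functors, and $p\in W$.

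Conversely, $p\in\mathsf F_n\cap W$ is a base change of $P_np$, and hence of $T^\infty P_np$ by Corollary 3.4. So $p\in\mathsf F_{n-1}$.

Clearly $\mathsf A_n\subseteq\mathsf A_{n-1}\cap W$. Factor $f\in\mathsf A_{n-1}\cap W$ as $pj$, with $j\in\mathsf A_n$ and $p\in\mathsf F_n$. Then $p\in\mathsf F_n\cap W=\mathsf F_{n-1}$. So $f$ lifts against $p$ and is a retract of $j$. ∎

The weak factorization systems $(\mathsf A_{n-1},\mathsf F_{n-1})$ and $(\mathsf A_n,\mathsf F_n)$ therefore form a model structure $\mathcal H$ with weak equivalences $W$. It is simplicial because $\mathcal F_n$ and $\mathcal F_{n-1}$ are. It is right proper because $\mathrm{hocr}\,P_n$ preserves cartesian squares. Its bifibrant objects are $n$-excisive with $P_{n-1}F\simeq*$, that is, $n$-homogeneous.

To compare with [BR], suppose the generating cofibrations of $\mathcal D$ have cofibrant domains. Their structure is the right Bousfield localization of $\mathcal F_n$ at the objects $y^{K_1}\wedge\dots\wedge y^{K_n}\wedge D$, where $D$ is a source or target of a generator. The derived mapping space from this object to $F$ is $\mathrm{Map}(D,\mathrm{hocr}\,P_nF(K_1,\dots,K_n))$.

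These $D$ detect weak equivalences. Indeed, if a fibration between fibrant objects is inverted by every $\mathrm{Map}(D,-)$, then its corner map with each generator is an acyclic Kan fibration, so it lifts against that generator. Hence the colocal equivalences are $W$, and their structure is $\mathcal H$.

### Stability

The functor $P_n$ identifies $\mathrm{Ho}\,\mathcal H$ with the localization of $\mathcal E$ at the hocr-equivalences. The derived loop functor corresponds to objectwise $\Omega$. So $\mathcal H$ is stable by Corollary 3.5.

For multilinear $N$, excision gives a natural equivalence $N\simeq\Omega N(\Sigma-,-,\dots,-)$. Suspending the first variable commutes with $\Omega$, so it is inverse to $\Omega$ on $\mathrm{Ho}\,\mathcal M'$. Thus $\mathcal M'$ is stable.

The forgetful functor $\mathcal M\to\mathcal M'$ creates fibrations and weak equivalences. Its left adjoint is
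$$\varepsilon_!N=\bigvee_{\sigma\in\Sigma_n}N^\sigma .$$
The forgetful functor also preserves colimits, and by this formula it sends generating cofibrations to cofibrations. So it preserves cofibrant objects. It commutes with suspension and loops, so $\mathcal M$ is stable too. This proves part 2.

## 5. The cross effect is a Quillen equivalence

The cofibre of $\phi$ is $y^{K_1}\wedge\dots\wedge y^{K_n}$. Hence
$$\mathrm{cr}\,F(K_1,\dots,K_n)=\hom(y^{K_1}\wedge\dots\wedge y^{K_n},F),$$
which is the right Kan extension along $\Delta\colon\mathcal C\to\mathcal C^{\wedge n}$. Symmetric maps $M\to\mathrm{cr}\,F$ thus correspond to $\Sigma_n$-invariant maps $M\Delta\to F$. So $L$ is left adjoint to $\mathrm{cr}$, and $L\varepsilon_!N=N\Delta$.

**Proposition 5.1.** *$L\colon\mathcal M\rightleftarrows\mathcal H:\mathrm{cr}$ is a Quillen equivalence.*

*Proof.* By Lemma 3.1(a) and (M1), $\mathrm{cr}\colon\mathcal F_n\to\mathcal M$ is right Quillen. So $L$ sends acyclic cofibrations into $\mathsf A_n$. By Lemma 3.1(a) again, $\mathrm{cr}$ sends fibrations between fibrant objects of $\mathcal F_{n-1}$ to objectwise acyclic fibrations. By (M1), $L$ sends cofibrations into $\mathsf A_{n-1}$. Thus $L\colon\mathcal M\to\mathcal H$ is left Quillen.

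By the definition of $W$, $\mathrm{cr}$ reflects weak equivalences between fibrant objects. Let $F^{\rm f}$ be a functorial cross effect fibrant replacement of $P_nF$. By (M4), it remains to show that
$$\theta_M\colon M\to\mathrm{cr}\big((LM)^{\rm f}\big)$$
is a $P_{\rm ml}$-equivalence for cofibrant $M$.

*Free objects.* Let $M=\varepsilon_!N$ with $N$ cofibrant. Since $\varepsilon_!$ and $L$ are left Quillen, we may take $N$ bifibrant in $\mathcal M'$. By Lemma 3.1(b), $LM=N\Delta$ is already $n$-excisive, and there are equivalences of ordinary functors
$$\mathrm{cr}\big((N\Delta)^{\rm f}\big)\longrightarrow\mathrm{hocr}\big((N\Delta)^{\rm f}\big)\longleftarrow\mathrm{hocr}(N\Delta)\longrightarrow\prod_\sigma N^\sigma .$$
The unit is induced by the inclusions $K_j\to\bigvee K_i$, and the last map by the projections. So these equivalences identify $\theta_M$ with the canonical map $\bigvee_\sigma N^\sigma\to\prod_\sigma N^\sigma$. This is a $P_{\rm ml}$-equivalence because $\mathcal M'$ is stable.

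*All cofibrant objects.* Every cofibrant object is a retract of a cell complex $\operatorname{colim}M_\alpha$. Each quotient $M_{\alpha+1}/M_\alpha$ has the form $\varepsilon_!N$ with $N$ cofibrant. We use induction on $\alpha$.

Both model categories are stable, so the derived adjunction is exact, and the five lemma gives the successor step. The limit step holds because $L$, $\mathrm{hocr}\,P_n$ and $P_{\rm ml}$ commute with filtered colimits up to equivalence. ∎

## 6. Cofibrant generation

Nothing in §§3–5 depends on this section. The method of test maps follows [BR].

Let $Q$ satisfy (M2) on a projective or cross effect structure. Let $\mathcal V$ be a set of maps $v\colon V\to y^K$ with projectively cofibrant sources. Call $f$ *$\mathcal V$-cartesian* if, after objectwise fibrant replacement, all the squares $f(K)\to\hom(V,f)$ are cartesian.

**Lemma 6.1.** *Suppose that:*

(i) *$F(K)\to\hom(V,F)$ is a weak equivalence for every $v\in\mathcal V$ and every objectwise fibrant local $F$;*

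(ii) *every $\mathcal V$-cartesian $Q$-equivalence is an equivalence.*

*Then $f\to Qf$ is cartesian for every $\mathcal V$-cartesian $f$, and the localization is cofibrantly generated.*

*Proof.* Factor $f$ as a $Q$-equivalence $g$ followed by a local fibration. The latter is $\mathcal V$-cartesian by (i). By pasting, so is $g$. So $g$ is an equivalence, which gives the first claim.

Add to the generating acyclic cofibrations the pushout products of the inclusions $V\to\mathrm{Cyl}(v)$ with the generating cofibrations of $\mathcal D$. These are local acyclic cofibrations by (i) and (M1). By the small object and retract arguments, together with (ii), it suffices to show that any $p\colon X\to Y$ lifting against the enlarged set is $\mathcal V$-cartesian.

The corner map of $p$ with $V\to\mathrm{Cyl}(v)$ is an acyclic fibration. Pull it back along the simplicial homotopy equivalence $Y(K)\to\hom(\mathrm{Cyl}(v),Y)$. By right properness,
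$$X(K)\to Y(K)\times_{\hom(V,Y)}\hom(V,X)$$
is a weak equivalence.

Choose an equivalence from $p$ to an objectwise fibration $X'\to Y'$ between objectwise fibrant functors. The displayed target is a right Quillen functor of $X$ in the projective structure over $Y$. So we may replace $X$ in it by $Y\times_{Y'}X'$. It becomes $Y(K)\times_{\hom(V,Y')}\hom(V,X')$, which is the required homotopy pullback. ∎

**Test maps for $h$.** Write $\mathrm{Fib}\,K=\operatorname{colim}A_i$ with $A_i\in\mathcal C$. By (H1) we may take this diagram to lie under $K$. The map $A_i\to\mathrm{Fib}\,K$ classifies a map $y^K\to hy^{A_i}$. Let $V_i$ be a functorial cofibrant replacement of $y^{A_i}\times^h_{hy^{A_i}}y^K$, and let $v_i$ be the composite $V_i\to y^{A_i}\to y^K$.

The second projection $V_i\to y^K$ is a base change of an $h$-equivalence, so it is one. It becomes homotopic to $v_i$ after composing with $y^K\to hy^K$. Hence $v_i$ is an $h$-equivalence. Since $h(V\wedge D)=hV\wedge D$, so is $v_i\wedge D$ for every cofibrant $D$. Mapping into $F$ gives (i).

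For (ii), let $g\colon X\to Y$ be a $\mathcal V$-cartesian $h$-equivalence of objectwise fibrant functors. The composite square
$$g(K)\to hg(K)\to\operatorname{colim}_i\hom(V_i,g)$$
is cartesian, and the arrow $hg(K)$ is a weak equivalence. Pull all three arrows back to $Y(K)$. This exhibits $X(K)$ as a homotopy retract of the terminal object over $Y(K)$. So $g(K)$ is a weak equivalence.

**Test maps for $P_m$.** Add the maps $\operatorname{hocolim}_{U\ne\emptyset}y^{K\star U}\to y^K$, which represent $t$. Condition (i) is clear. If $f$ is $\mathcal V$-cartesian, then $f\to hf$ and $f\to T_mf$ are cartesian. As $T_m$ preserves cartesian squares, $f\to T_m^kf\to T_m^khf$ is cartesian for all $k$. So $f\to P_mf$ is cartesian, which gives (ii).

The same argument in $n$ variables treats $\mathcal M'$. Applying $\varepsilon_!$ gives generators for $\mathcal M$. Finally, $\mathcal H$ is generated by the generators of $\mathsf A_{n-1}$ and $\mathsf A_n$.

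## 7. Spectra and derivatives

We first check that the usual stable structure on sequential spectra [Sch] is available under (H3).

**Lemma 7.1.** *The stable model structure on $\mathrm{Sp}\,\mathcal D$ exists, satisfies (H3), and is stable.*

*Proof.* Spectra are functors on the category with objects $k\ge0$ and mapping spaces $S^{l-k}$ for $l\geq k$, and $*$ otherwise. After level fibrant replacement, put $(QE)_k=\operatorname{colim}_j\Omega^jE_{k+j}$. Since $\Omega$ commutes with sequential colimits up to equivalence, $Q$ satisfies (M2). Its local objects are the $\Omega$-spectra.

Lemma 6.1 applies to the maps $S^1\wedge y^{k+1}\to y^k$, because if all $f_k\to\Omega f_{k+1}$ are cartesian, then so is $f\to Qf$. The functor $Q$ commutes with filtered colimits up to equivalence. Fibrations with fibrant codomain are the level fibrations between level fibrant $\Omega$-spectra. These facts give (H3).

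Represent a cocartesian square of spectra by a levelwise cocartesian, levelwise bifibrant square $\mathcal X$. The map $\mathcal X_k\to\Omega\mathcal X_{k+1}$ factors up to homotopy through the derived $\Omega\Sigma\mathcal X_k$. By (1), applied with $m=1$ to fibrant replacement in $\mathcal D$, it therefore factors through a cartesian square. A sequential homotopy colimit depends only on the homotopy classes of its maps, so $Q\mathcal X$ is cartesian.

In particular, $\mathrm{id}\to\Omega\Sigma$ is an isomorphism in $\mathrm{Ho}(\mathrm{Sp}\,\mathcal D)$. Also $\Omega$ is conservative, since $E_k\simeq\Omega E_{k+1}$ for fibrant $E$. Hence $\Sigma$ and $\Omega$ are inverse equivalences. ∎

**Proof of part 3.** Proposition 5.1, applied to $\mathcal D$ and to $\mathrm{Sp}\,\mathcal D$, gives both horizontal equivalences.

On fibrant spectra, weak equivalences, finite homotopy limits and filtered colimits are all levelwise. So a functor with values in fibrant spectra is $m$-excisive, or multilinear, exactly when all its levels are. By (M1), each evaluation $\mathrm{Ev}_k$ is right Quillen for $\mathcal M$ and for every $\mathcal F_m$, hence also for $\mathcal H$. Let $\mathrm{Fr}_k$ be its left adjoint. The square commutes because $\mathrm{Ev}_0\,\mathrm{cr}=\mathrm{cr}\,\mathrm{Ev}_0$.

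By two-out-of-three, it suffices to treat the left vertical functor. A map $f$ between fibrant objects of $\mathcal M(\mathrm{Sp}\,\mathcal D)$ has $f_0\simeq\Omega^kf_k$. Since $\mathcal M(\mathcal D)$ is stable, $\mathrm{Ev}_0$ reflects weak equivalences between fibrant objects.

Let $M\in\mathcal M(\mathcal D)$ be cofibrant. Choose inductively acyclic cofibrations with fibrant targets
$$j_0\colon M\to E_0,\qquad j_{k+1}\colon E_k\wedge S^1\to E_{k+1}.$$
By stability, the resulting spectrum $E$ is fibrant in $\mathcal M(\mathrm{Sp}\,\mathcal D)$. The map $\mathrm{Fr}_0M\to E$ is a countable composite of pushouts of the maps $\mathrm{Fr}_kj_k$, so it is an acyclic cofibration. The derived unit is therefore $j_0$, and (M4) applies. ∎

**Proof of part 4.** Evaluation at $(S^0,\dots,S^0)$ preserves fibrations and acyclic fibrations. Its left adjoint sends $E$ to
$$(K_1,\dots,K_n)\mapsto E\wedge K_1\wedge\dots\wedge K_n,$$
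and the unit is an isomorphism. For cofibrant $E$ this functor is already multilinear, because $\mathrm{Sp}\,\mathcal D$ is stable. So the derived unit is a weak equivalence.

Let $f$ be a map of multilinear functors that is a weak equivalence at $(S^0,\dots,S^0)$. With the other variables fixed, the objects at which $f$ is a weak equivalence satisfy two-out-of-three for cofibre sequences, again by stability. Induction on cells, one variable at a time, shows that $f$ is an equivalence. Now (M4) applies. ∎
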